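\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Instanton and monopole invariants of definite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge theory attaches two integers to a definite unimodular lattice $L$. The monopole invariant $\delta(L)$, studied by Elkies in 1995, is determined by the shortest characteristic vectors. The instanton invariant $e(L)$, which appears in Fr{\o}yshov's inequality of 2004, is defined by signed sums over the shortest vectors in the classes of $L/2L$. We prove that $e(L)\leq\delta(L)$ for every $L$. We also express each of Fr{\o}yshov's sums through characteristic vectors, by an identity which has the shape of Witten's formula for Donaldson invariants. For even lattices we show that $\delta(L)/3<e(L)$, and that equality $e(L)=\delta(L)$ requires a large system of orthogonal roots. The proofs use the Taylor coefficients of a pair of Jacobi theta functions. Consequences include a Heegaard Floer bound for $e(L)$ and a bound for the Voronoi vectors of unimodular lattices.
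\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{Don83} proved that a definite intersection form of a closed, smooth, simply connected $4$-manifold is diagonal. This theorem has proofs by instantons and proofs by monopoles, and both kinds extend to manifolds bounded by a homology sphere. The two theories extract different data from the intersection lattice. Reducible monopoles correspond to characteristic vectors. Reducible instantons correspond to the vectors of a given norm in an arbitrary class modulo $2$, as in the work of Fintushel and Stern \cite{FS84}.

Throughout, $L$ is a positive definite unimodular lattice of rank $n\geq1$, and $x^2=x\cdot x$ is the norm of $x$. For a negative definite lattice, all invariants are defined after changing the sign of the form. A vector $\xi\in L$ is \emph{characteristic} if $\xi\cdot x\equiv x^2 \bmod 2$ for all $x\in L$. Such vectors form a coset $\Char(L)$ of $2L$, and their norms are congruent to $n$ modulo $8$. The \emph{monopole invariant} of $L$ is the integer
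$$
\delta(L)=\frac{n-\sigma(L)}{8},\qquad\text{where}\quad \sigma(L)=\min_{\xi\in\Char(L)}\xi^2 .
$$
For $S\subset L$, let $\Min(S)$ be the set of shortest vectors of $S$. A vector $w$ is \emph{extremal} if $w\in\Min(w+2L)$. For extremal $w$, $a\in L\otimes\CC$ and $m\geq0$, put
$$
\eta(L,w,a,m)=\sum_{z\in\Min(w+2L)}(-1)^{((z+w)/2)^2}\,(z\cdot a)^m .
$$
The \emph{instanton invariant} of $L$ is
$$
e(L)=\max\left\{\left\lceil\frac{w^2-m}{4}\right\rceil:\ w\text{ is extremal and }\eta(L,w,a,m)\neq0\text{ for some }a\in L\right\}.
$$

In 1995, Elkies \cite{Elk95a,Elk95b} proved that $\delta(L)\geq0$, with equality only for $\ZZ^n$, and he classified the lattices with $\delta(L)=1$. When $L$ is the intersection form of a definite $4$-manifold, $\delta(L)$ is bounded in terms of the boundary by the inequalities of Fr{\o}yshov \cite{Fro96} and Ozsv\'ath--Szab\'o \cite{OS03}. In 2004, Fr{\o}yshov \cite{Fro04} proved the instanton counterpart, which bounds $e(L)$ by his $h$-invariant and the genera of embedded surfaces. In 2018, Scaduto \cite{Sca18a,Sca18b} introduced variants $f_2(L)$ and $f_4(L)$ with coefficients modulo $2$ and $4$. He used them to determine the definite lattices bounded by certain Brieskorn spheres.

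For closed $4$-manifolds, Witten's formula \cite{Wit94} predicts how the two theories are related. The corresponding problem for lattices is to relate $e(L)$ to $\delta(L)$, and in particular to decide whether the instanton invariant can exceed the monopole invariant. Both vanish exactly on $\ZZ^n$. Beyond this, $e(L)$ has been computed for particular lattices, such as the lattices $\Gamma_{4k}$ in \cite{Fro04} and the lattice $E_7^2$ in \cite{Sca18a}. As far as we know, the general comparison has remained open. The first main theorem answers the question.

\begin{theorem}[Theorem \ref{th:vanishing}]\label{MTH1}
Every definite unimodular lattice satisfies
$$
e(L)\leq\delta(L).
$$
Equivalently, $\eta(L,w,a,m)=0$ whenever $w$ is extremal and $m<w^2-4\delta(L)$.
\end{theorem}

The second main theorem evaluates the first sum that is not forced to vanish. As in Witten's formula, the answer is a power of $2$ times a sum over characteristic vectors with the signs $(-1)^{(w^2+w\cdot\xi)/2}$.

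\begin{theorem}[Theorem \ref{th:leading}]\label{MTH2}
Let $w$ be extremal and suppose that $m=w^2-4\delta(L)\geq0$. Then
$$
\eta(L,w,a,m)=2^{\,w^2-\sigma(L)}\sum_{\xi\in\Min(\Char(L))}(-1)^{(w^2+w\cdot\xi)/2}\,(\xi\cdot a)^m .
$$
\end{theorem}

Theorem \ref{th:general} extends this identity to all degrees $m$. There the characteristic vectors of norm at most $n-2(w^2-m)$ contribute, with explicit universal coefficients.

The third main theorem shows how close the two invariants are for even lattices, where $\delta(L)=n/8$. A \emph{root} is a vector of norm $2$.

\begin{theorem}[Theorem \ref{th:even}]\label{MTH3}
Let $L$ be even.
\begin{enumerate}
\item We have $\delta(L)/3<e(L)\leq\delta(L)$.
\item If $L$ contains $n$ mutually orthogonal roots, then $e(L)=\delta(L)$.
\item If $e(L)=\delta(L)$, then $L$ contains at least $n-16$ mutually orthogonal roots.
\end{enumerate}
\end{theorem}

For example, the sum of $r$ copies of $E_8$ has $e=\delta=r$, so Theorem \ref{MTH1} is sharp for every value of $\delta$. The sum of $r$ copies of the Leech lattice has $e=2r$ and $\delta=3r$, so the difference is unbounded.

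The method is as follows. Fr{\o}yshov's sums occur in the first Fourier coefficient of a Jacobi theta function of the coset $w+2L$. Poisson summation turns this function into a theta function of $\Char(L)$. After division by a monomial in the classical theta constants, each Taylor coefficient becomes a modular function on $\Gamma(2)$. Extremality of $w$ makes it regular at two of the three cusps, and $\delta(L)$ controls its order at the third. This extends Elkies' argument \cite{Elk95a}, which concerns the case $w=0$, $m=0$. The use of Taylor coefficients of Jacobi forms goes back to Eichler and Zagier \cite[Section 3]{EZ85}. The principle that instanton and monopole contributions sit at different cusps of a modular curve is due to Moore--Witten \cite{MW97} and G\"ottsche--Zagier \cite{GZ98}, who treat the indefinite lattices of $4$-manifolds with $b^+=1$.

We give two applications. Let $X$ be a smooth, compact, oriented, negative definite $4$-manifold with intersection lattice $L_X$, whose boundary $Y$ is an integral homology sphere. By \cite[Theorem 9.6]{OS03}, the Heegaard Floer correction term satisfies $d(Y)\geq2\delta(L_X)$. Theorem \ref{MTH1} therefore has the following consequence.

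\begin{corollary}
In this situation, $d(Y)\geq2e(L_X)$.
\end{corollary}

The second application concerns lattices alone. A nonzero vector $w$ is a \emph{Voronoi vector} if $\Min(w+2L)=\{\pm w\}$. These vectors define the facets of the Voronoi cell, and so they generate $L$.

\begin{corollary}[Proposition \ref{prop:voronoi}]
Every Voronoi vector of $L$ has norm at most
$$
\min\Big\{4\delta(L)+1,\ \frac{n+2}{3}\Big\}.
$$
\end{corollary}

For $\delta(L)=0$ this is Elkies' characterization of $\ZZ^n$. We do not prove a lower bound for $e(L)$ in terms of $\delta(L)$ for odd lattices. Our results compare the lattice invariants only, and do not compare the invariants $h(Y)$ and $d(Y)$ of the boundary.

Section \ref{sec:sums} collects elementary properties of Fr{\o}yshov's sums. Section \ref{sec:theta} constructs the modular functions used in the rest of the paper. Theorem \ref{MTH1} is proved in Section \ref{sec:vanishing}. Section \ref{sec:formula} contains Theorem \ref{MTH2}, its extension to all degrees, and the bound for Voronoi vectors. Even lattices are treated in Section \ref{sec:even}.

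\section{Unimodular lattices and Fr{\o}yshov's sums}\label{sec:sums}

Fix an extremal vector $w\in L$, and write $N=w^2$, $\delta=\delta(L)$ and $\sigma=\sigma(L)$. For $z\in w+2L$ and $\xi\in\Char(L)$ set
$$
\epsilon(z)=(-1)^{((z+w)/2)^2},\qquad \epsilon'(\xi)=(-1)^{(N+w\cdot\xi)/2}.
$$
The second exponent is an integer because $w\cdot\xi\equiv N\bmod 2$. The vectors $(w+z)/2$ and $(w-z)/2$ have sum $w$, so their norms add up to $N$ modulo $2$. Hence
\begin{equation}\label{eq:parity}
\epsilon(-z)=(-1)^N\epsilon(z),\qquad \epsilon'(-\xi)=(-1)^N\epsilon'(\xi).
\end{equation}
Note also that $z^2\equiv N\bmod 4$ for all $z\in w+2L$.

For a power series $F(a)$ on $L\otimes\CC$, let $[F]_m$ be its homogeneous part of degree $m$, and let $\ord F$ be the least $m$ with $[F]_m\neq0$. Define
$$
D_w(a)=\sum_{z\in\Min(w+2L)}\epsilon(z)\exp(z\cdot a),\qquad
S_w(a)=\sum_{\xi\in\Min(\Char(L))}\epsilon'(\xi)\exp(\xi\cdot a).
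$$
Both are nonzero, since distinct exponentials are linearly independent. We put
$$
\kappa(L)=\max\{w^2-\ord D_w:\ w\text{ is extremal}\}.
$$

\begin{lemma}\label{lem:kappa}
The integer $\kappa(L)$ is even and $e(L)=\lceil\kappa(L)/4\rceil$. If $L$ is even, then $\kappa(L)$ is the largest norm of an extremal vector.
\end{lemma}

\begin{proof}
We have $\eta(L,w,a,m)=m!\,[D_w]_m(a)$. By \eqref{eq:parity}, this vanishes unless $m\equiv N\bmod 2$. A polynomial which vanishes on $L$ is zero, and the first two assertions follow. If $L$ is even, then every $\epsilon(z)$ equals $1$, so $\ord D_w=0$.
\end{proof}

\section{Jacobi theta functions and their Taylor coefficients}\label{sec:theta}

For $\tau\in\HH$ write $q^r=\exp(\pi i r\tau)$. We use the theta constants
$$
\vartheta_2=\sum_{j\in\ZZ}q^{(j+1/2)^2},\qquad
\vartheta_3=\sum_{j\in\ZZ}q^{j^2},\qquad
\vartheta_4=\sum_{j\in\ZZ}(-1)^jq^{j^2}.
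$$
They have no zeros in $\HH$. The substitution $\tau\mapsto\tau+1$ interchanges $\vartheta_3$ and $\vartheta_4$, and multiplies $\vartheta_2$ by $\exp(\pi i/4)$. Moreover,
\begin{equation}\label{eq:theta-S}
(\vartheta_2,\vartheta_3,\vartheta_4)(-1/\tau)=(\tau/i)^{1/2}\,(\vartheta_4,\vartheta_3,\vartheta_2)(\tau),
\end{equation}
with the principal branch of the square root (see \cite[Chapter 4]{CS99}). The Eisenstein series $E_2=1-24\sum_{j\geq1}jq^{2j}/(1-q^{2j})$ has period $1$ and satisfies
\begin{equation}\label{eq:E2}
E_2(-1/\tau)=\tau^2E_2(\tau)+\frac{6\tau}{\pi i}.
\end{equation}

The group $\Gamma(2)/\{\pm1\}$ is generated by $\tau\mapsto\tau+2$ and $\tau\mapsto\tau/(2\tau+1)$. The compact modular curve $X(2)$ has genus zero and three cusps $\infty$, $0$ and $1$. Each cusp has width $2$, so $q$ is a local parameter once the cusp is moved to $\infty$ by an element of $\mathrm{SL}_2(\ZZ)$. The functions $\vartheta_j^4$ are modular forms of weight $2$ on $\Gamma(2)$.

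For $a\in L\otimes\CC$ we define
\begin{align*}
\Theta(\tau,a)&=\exp\big(-E_2(\tau)a^2/6\big)\sum_{z\in w+2L}\epsilon(z)\,q^{z^2/4}\exp(z\cdot a),\\
\Psi(\tau,a)&=\exp\big(-E_2(\tau)a^2/6\big)\sum_{\xi\in\Char(L)}\epsilon'(\xi)\,q^{\xi^2/4}\exp(\xi\cdot a),
\end{align*}
where the inner product is extended bilinearly. Both series converge locally uniformly.

\begin{lemma}\label{lem:transformation}
We have
\begin{align}
\Theta(\tau+2,a)&=i^N\,\Theta(\tau,a),\label{eq:T1}\\
\Psi(\tau+1,a)&=\exp(\pi i n/4)\,\Psi(\tau,a),\label{eq:T2}\\
\Theta(\tau,a)&=i^N(\tau/i)^{-n/2}\,\Psi(-1/\tau,a/\tau).\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
The first two identities follow from $z^2\equiv N\bmod4$ and $\xi^2\equiv n\bmod8$.

For the third, write $a=\pi i u$ and $G(x)=\exp(\pi i\tau x^2+2\pi i\,x\cdot u)$. The Fourier transform of $G$ is
$$
\widehat G(y)=\int_{L\otimes\RR}G(x)\exp(-2\pi i\,x\cdot y)\,dx=(\tau/i)^{-n/2}\exp\big(-\pi i(y-u)^2/\tau\big).
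$$
Choose $\xi_0\in\Char(L)$ and write $z=2v-w$ with $v\in L$. Then $\epsilon(z)=(-1)^{v^2}=\exp(\pi i\,\xi_0\cdot v)$. The Fourier transform of $v\mapsto\exp(\pi i\,\xi_0\cdot v)G(v-w/2)$ at $l\in L$ equals $i^{-w\cdot\xi}\,\widehat G(\xi/2)$, where $\xi=2l-\xi_0$. As $l$ runs through $L$, the vector $\xi$ runs through $\Char(L)$, and $i^{-w\cdot\xi}=i^N\epsilon'(\xi)$. Since $L$ is unimodular, Poisson summation gives
$$
\sum_{z}\epsilon(z)q^{z^2/4}\exp(z\cdot a)
=i^N(\tau/i)^{-n/2}\exp\Big(\frac{ia^2}{\pi\tau}\Big)\sum_{\xi}\epsilon'(\xi)\exp\Big(-\frac{\pi i\xi^2}{4\tau}+\frac{\xi\cdot a}{\tau}\Big).
$$
By \eqref{eq:E2},
$$
-\frac{E_2(-1/\tau)}{6}\cdot\frac{a^2}{\tau^2}=-\frac{E_2(\tau)a^2}{6}+\frac{ia^2}{\pi\tau},
$$
and \eqref{eq:S} follows.
\end{proof}

Put $\Theta_m=[\Theta]_m$ and $\Psi_m=[\Psi]_m$. For fixed $a$ these are holomorphic functions of $\tau$. By \eqref{eq:parity}, both vanish when $m\not\equiv N\bmod2$. For $m\equiv N\bmod2$ we set $\varepsilon=(-1)^{(N-m)/2}$ and
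\begin{equation}\label{eq:R}
R_m=\frac{\Theta_m}{(\vartheta_2\vartheta_3/2)^N\,\vartheta_4^{\,n+2m-2N}},\qquad
\widetilde R_m=\frac{\Psi_m}{(\vartheta_3\vartheta_4/2)^N\,\vartheta_2^{\,n+2m-2N}}.
\end{equation}

\begin{lemma}\label{lem:cusps}
Let $m\geq0$ with $m\equiv N\bmod 2$, and fix $a$. Then $R_m$ is a modular function on $\Gamma(2)$ which is holomorphic on $\HH$. It satisfies
\begin{equation}\label{eq:R-laws}
R_m(-1/\tau)=\varepsilon\,\widetilde R_m(\tau),\qquad R_m\Big(\frac{\tau}{\tau+1}\Big)=\varepsilon\,R_m(\tau).
\end{equation}
Its behaviour at the cusps is as follows.
\begin{enumerate}
\item It is holomorphic at $\infty$, with value $[\exp(-a^2/6)D_w(a)]_m$.
\item It is holomorphic at $1$.
\item Its order at $0$ is at least $(N-m)/2-2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominators in \eqref{eq:R} have no zeros or poles in $\HH$. Taking the part of degree $m$ in \eqref{eq:S} gives
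$$
\Theta_m(\tau)=i^{N-m}(\tau/i)^{-n/2-m}\,\Psi_m(-1/\tau).
$$
By \eqref{eq:theta-S}, the two denominators satisfy the same relation without the factor $i^{N-m}=\varepsilon$. Thus $R_m(\tau)=\varepsilon\widetilde R_m(-1/\tau)$, which is the first identity in \eqref{eq:R-laws}.

Under $\tau\mapsto\tau+1$, the denominator of $\widetilde R_m$ is multiplied by $\exp(\pi i(n+2m-2N)/4)$. Together with \eqref{eq:T2} this gives $\widetilde R_m(\tau+1)=\varepsilon\widetilde R_m(\tau)$. Therefore
$$
R_m\Big(\frac{\tau}{\tau+1}\Big)=\varepsilon\widetilde R_m(-1-1/\tau)=\widetilde R_m(-1/\tau)=\varepsilon R_m(\tau).
$$
Applying this twice shows that $R_m$ is invariant under $\tau\mapsto\tau/(2\tau+1)$. It is invariant under $\tau\mapsto\tau+2$ by \eqref{eq:T1}, because $\vartheta_2(\tau+2)=i\vartheta_2(\tau)$. Hence it is invariant under $\Gamma(2)$.

Since $w$ is extremal,
$$
\Theta(\tau,a)=q^{N/4}\big(\exp(-a^2/6)D_w(a)+O(q)\big).
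$$
The denominator of $R_m$ is $q^{N/4}(1+O(q))$, and (1) follows. The map $\tau\mapsto\tau/(\tau+1)$ sends $\infty$ to $1$, so (2) follows from (1) and \eqref{eq:R-laws}. Finally, $\Psi_m=O(q^{\sigma/4})$, so the order of $\widetilde R_m$ in $q$ is at least
$$
\frac{\sigma-(n+2m-2N)}{4}=\frac{N-m}{2}-2\delta .
$$
This proves (3).
\end{proof}

\section{Vanishing of Fr{\o}yshov's sums}\label{sec:vanishing}

We prove Theorem \ref{MTH1} in a stronger form, which covers the vectors of every norm in $w+2L$ and in $\Char(L)$.

\begin{theorem}\label{th:vanishing}
Let $w$ be extremal. Then $\Theta_m=\Psi_m=0$ for $0\leq m<w^2-4\delta(L)$. In particular, $\ord D_w$ and $\ord S_w$ are at least $w^2-4\delta(L)$, and
$$
\kappa(L)\leq4\delta(L),\qquad e(L)\leq\delta(L).
$$
\end{theorem}

\begin{proof}
We may assume that $m\equiv N\bmod2$. By Lemma \ref{lem:cusps}, for each $a$ the function $R_m$ is holomorphic on the compact curve $X(2)$ and vanishes at the cusp $0$. So $R_m=0$, and $\widetilde R_m=0$ by \eqref{eq:R-laws}. This proves the first assertion.

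The coefficient of $q^{N/4}$ in $\Theta$ is $\exp(-a^2/6)D_w(a)$, and the coefficient of $q^{\sigma/4}$ in $\Psi$ is $\exp(-a^2/6)S_w(a)$. Multiplication by $\exp(-a^2/6)$ does not change the order at $a=0$. This gives the bounds for $\ord D_w$ and $\ord S_w$, and Lemma \ref{lem:kappa} gives the rest.
\end{proof}

Scaduto's invariants $f_2(L)$ and $f_4(L)$ are defined by requiring suitably normalized sums $\eta$ to be nonzero modulo $2$ and $4$. We need only two facts from \cite[Section 2]{Sca18a}. First, $f_2(L)\leq2f_4(L)\leq4e(L)$. Second, $f_2(L)\geq w^2-1$ for every nonzero extremal $w$ such that $\frac12\#\Min(w+2L)$ is odd.

\begin{corollary}\label{cor:scaduto}
We have $f_2(L)\leq4\delta(L)$ and $f_4(L)\leq2\delta(L)$. Both are equalities for the shorter Leech lattice $O_{23}$.
\end{corollary}

\begin{proof}
The inequalities follow from Theorem \ref{th:vanishing}. The lattice $O_{23}$ has $\delta=1$ by \cite{Elk95b}. It has minimal norm $3$ and contains a vector $w$ of norm $5$ (see \cite{CS99}). Suppose that $z\in w+2O_{23}$, $z\neq\pm w$ and $z^2\leq5$. Then $(z+w)/2$ and $(z-w)/2$ are nonzero lattice vectors whose norms add up to at most $5$, which is impossible. So $w$ is a Voronoi vector. Hence $f_2(O_{23})\geq4$, and then $f_4(O_{23})\geq2$.
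\end{proof}

\begin{remark}
Elkies \cite{Elk95b} found exactly fourteen lattices with $\delta(L)=1$ and no vector of norm $1$. Since $e(L)\geq1$ for every non-diagonal lattice \cite[Section 2]{Sca18a}, all fourteen have $e(L)=1$.
\end{remark}

\section{Formulas in terms of characteristic vectors}\label{sec:formula}

We begin with the lowest degree not covered by Theorem \ref{th:vanishing}.

\begin{theorem}\label{th:leading}
Let $w$ be extremal of norm $N$, and suppose that $m=N-4\delta\geq0$. Then
$$
\sum_{z\in\Min(w+2L)}\epsilon(z)(z\cdot a)^m=2^{N-\sigma}\sum_{\xi\in\Min(\Char(L))}\epsilon'(\xi)(\xi\cdot a)^m .
$$
\end{theorem}

\begin{proof}
Here $\varepsilon=1$ and $n+2m-2N=\sigma$. By Lemma \ref{lem:cusps}, $R_m$ is holomorphic on $X(2)$. It is therefore constant, and $\widetilde R_m$ is the same constant. The denominator of $\widetilde R_m$ is $2^{\sigma-N}q^{\sigma/4}(1+O(q))$. Letting $q\to0$ in both functions, we obtain
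$$
[\exp(-a^2/6)D_w(a)]_m=2^{N-\sigma}\,[\exp(-a^2/6)S_w(a)]_m .
$$
By Theorem \ref{th:vanishing}, neither $D_w$ nor $S_w$ has terms of degree less than $m$. So the exponential factors may be omitted. Multiplying by $m!$ gives the result.
\end{proof}

In higher degrees $R_m$ may have a pole at the cusp $0$, and we use the residue theorem. We write $\CT$ for the coefficient of $q^0$ in a Laurent series.

\begin{theorem}\label{th:general}
Let $w$ be extremal of norm $N$, and let $m\geq0$ with $m\equiv N\bmod2$. Then
\begin{equation}\label{eq:general}
[\exp(-a^2/6)D_w(a)]_m=(-1)^{(N-m)/2}\,2^N\sum_{\substack{\xi\in\Char(L)\\ \xi^2\leq n-2(N-m)}}\epsilon'(\xi)\,p_m(\xi,a),
\end{equation}
where
$$
p_m(\xi,a)=\CT\Big(q^{\xi^2/4}\,\vartheta_2^{\,2N-2m-n}\,\vartheta_3^{\,4-N}\,\vartheta_4^{-N}\,\big[\exp(\xi\cdot a-E_2a^2/6)\big]_m\Big).
$$
Thus $p_m(\xi,a)$ is a polynomial in $\xi\cdot a$ and $a^2$ whose coefficients depend only on $n$, $N$, $m$ and $\xi^2$.
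\end{theorem}

\begin{proof}
The differential
$$
\omega=\pi i\,R_m\vartheta_3^4\,d\tau=R_m\vartheta_3^4\,\frac{dq}{q}
$$
is meromorphic on $X(2)$ and holomorphic away from the cusps. By Lemma \ref{lem:cusps}, its residue at $\infty$ is the left side of \eqref{eq:general}.

The transformation laws of the theta constants give $\vartheta_3(\tau/(\tau+1))^4=(\tau+1)^2\vartheta_2(\tau)^4$. So the pullback of $\omega$ under $\tau\mapsto\tau/(\tau+1)$ is $\varepsilon R_m\vartheta_2^4\,dq/q$. Since $R_m=O(1)$ and $\vartheta_2^4=O(q)$, the residue of $\omega$ at the cusp $1$ is zero.

Similarly, $\vartheta_3(-1/\tau)^4=-\tau^2\vartheta_3(\tau)^4$. So the pullback of $\omega$ under $\tau\mapsto-1/\tau$ is $-\varepsilon\widetilde R_m\vartheta_3^4\,dq/q$, and the residue at the cusp $0$ is $-\varepsilon\CT(\widetilde R_m\vartheta_3^4)$.

The three residues add up to zero. Hence the left side of \eqref{eq:general} equals $\varepsilon\CT(\widetilde R_m\vartheta_3^4)$. Inserting the definition of $\widetilde R_m$ gives the right side, summed over all of $\Char(L)$. The series defining $p_m(\xi,a)$ has order at least $(\xi^2+2N-2m-n)/4$ in $q$. Therefore the vectors with $\xi^2>n-2(N-m)$ do not contribute.
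\end{proof}

The power of $2$ in this formula forces congruences, and these bound the Voronoi vectors.

\begin{proposition}\label{prop:voronoi}
Let $w\neq0$ be extremal, and suppose that $\frac12\#\Min(w+2L)$ is odd. Then
$$
w^2\leq\min\Big\{4\delta(L)+1,\ \frac{n+2}{3}\Big\}.
$$
In particular, this holds for every Voronoi vector.
\end{proposition}

\begin{proof}
Let $m\in\{0,1\}$ be congruent to $N$ modulo $2$. Since $w\notin2L$ and $L$ is unimodular, there is $a\in L$ with $a\cdot w$ odd. Every term of $\eta=\eta(L,w,a,m)$ is then odd, and by \eqref{eq:parity} the terms for $z$ and $-z$ are equal. Thus $\eta\equiv2\bmod4$. In particular $\eta\neq0$, so $N\leq4\delta+1$ by Theorem \ref{th:vanishing}.

As $m\leq1$, the left side of \eqref{eq:general} is $\eta$, and the last factor in $p_m(\xi,a)$ is the integer $(\xi\cdot a)^m$. The series $\vartheta_2/(2q^{1/4})$, $\vartheta_3$ and $\vartheta_4$ are units in $\ZZ[[q]]$. So each term $2^Np_m(\xi,a)$ lies in $2^{3N-2m-n}\ZZ$.

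If $N$ is even, then $\eta\equiv2\bmod4$ gives $3N-n\leq1$. If $N$ is odd, then $0\notin\Char(L)$, and the terms for $\xi$ and $-\xi$ are equal by \eqref{eq:parity}. Hence $\eta\in2^{3N-n-1}\ZZ$, which gives $3N-n\leq2$.
\end{proof}

The bound $4\delta(L)+1$ is attained by $\ZZ^n$ and, by the proof of Corollary \ref{cor:scaduto}, by $O_{23}$.

\section{Even lattices}\label{sec:even}

In this section $L$ is even. Then $\Char(L)=2L$ and $\delta(L)=n/8$. By Lemma \ref{lem:kappa} and Theorem \ref{th:vanishing}, every extremal vector has norm at most $n/2$. Moreover, $e(L)=\delta(L)$ if and only if some extremal vector has norm $n/2$ or $n/2-2$. We detect such vectors through the signed number of roots
$$
\rho(w)=\sum_{r\in L,\ r^2=2}(-1)^{w\cdot r}.
$$

\begin{lemma}\label{lem:signed-roots}
Let $w$ be extremal. If $w^2=n/2$, then $\rho(w)=-2n$. If $w^2=n/2-2$, then $\rho(w)=32-2n$.
\end{lemma}

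\begin{proof}
We take $m=0$. Up to sign, $\Psi_0$ is the series
$$
T=\sum_{x\in L}(-1)^{w\cdot x}q^{x^2}=1+\rho(w)q^2+O(q^4).
$$
By Lemma \ref{lem:cusps}, $\widetilde R_0$ is a function on $X(2)$ whose only possible pole is at $\infty$, of order at most $n/4-N/2$. Note that $\vartheta_3\vartheta_4=1-4q^2+O(q^4)$.

If $N=n/2$, then $\widetilde R_0$ is constant. So $T=(\vartheta_3\vartheta_4)^{n/2}$ and $\rho(w)=-2n$.

If $N=n/2-2$, then the pole is at most simple. The function $\vartheta_3^4/\vartheta_2^4$ has a simple pole at $\infty$ and no other pole on $X(2)$. Therefore
$$
T=(\vartheta_3\vartheta_4)^N\big(A\vartheta_2^4+B\vartheta_3^4\big)
$$
for some constants $A$ and $B$. We have $\vartheta_2^4=16q+O(q^3)$ and $\vartheta_3^4=1+8q+24q^2+O(q^3)$. Comparing the coefficients of $q^0$ and $q^1$ gives $B=1$ and $A=-1/2$. The coefficient of $q^2$ then gives $\rho(w)=24-4N=32-2n$.
\end{proof}

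\begin{lemma}\label{lem:orthogonal}
For any $w\in L$, the lattice $L$ contains at least $-\rho(w)/2$ mutually orthogonal roots.
\end{lemma}

\begin{proof}
Choose a maximal set $r_1,\dots,r_k$ of mutually orthogonal roots with every $w\cdot r_j$ odd. Let $\Phi_j$ be the set of roots orthogonal to $r_1,\dots,r_j$, and put $\rho_j=\sum_{r\in\Phi_j}(-1)^{w\cdot r}$. Thus $\rho_0=\rho(w)$.

The set $\Phi_{j-1}$ consists of $\pm r_j$, the roots in $\Phi_j$, and some roots $r$ with $r\cdot r_j=\pm1$. The reflection in $r_j$ permutes the roots of the last kind and changes the parity of $w\cdot r$, so their contributions cancel. Hence $\rho_{j-1}=\rho_j-2$. By maximality $\rho_k\geq0$, and so $\rho(w)\geq-2k$.
\end{proof}

The lower bound for $e(L)$ comes from comparing $L$ with $\frac12L$. This halving argument is familiar from work on the covering radius; see for example \cite{GMR05}.

\begin{lemma}\label{lem:lower}
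We have $\kappa(L)>n/6$.
\end{lemma}

\begin{proof}
Let $V$ be the Voronoi cell of $L$, which has volume $1$, and let $\phi(x)$ be the squared distance from $x$ to $L$. The integral of $\phi$ over any fundamental domain of $L$ is $I=\int_Vx^2\,dx$.

Let $W$ be a set of extremal representatives of $L/2L$. Up to sets of measure zero, the $2^n$ sets $\frac12V+\frac12w$ with $w\in W$ form a fundamental domain of $L$. For $w\in W$ and any $y$, Lemma \ref{lem:kappa} gives
$$
\phi(y+w/2)\leq\min_{\pm}\,(y\pm w/2)^2\leq y^2+\kappa(L)/4 .
$$
Integrating over $y\in\frac12V$ and summing over $W$, we find $I\leq I/4+\kappa(L)/4$. That is, $\kappa(L)\geq3I$.

By Jensen's inequality,
$$
3^{-n/2}=\int_{L\otimes\RR}\exp(-3\pi x^2)\,dx\geq\int_V\exp(-3\pi x^2)\,dx\geq\exp(-3\pi I).
$$
Therefore $\kappa(L)\geq3I\geq n\log3/(2\pi)>n/6$.
\end{proof}

\begin{theorem}\label{th:even}
Let $L$ be even.
\begin{enumerate}
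\item We have $\delta(L)/3<e(L)\leq\delta(L)$.
\item We have $\kappa(L)=4\delta(L)$ if and only if $L$ contains $n$ mutually orthogonal roots. In this case $e(L)=\delta(L)$.
\item If $e(L)=\delta(L)$, then $L$ contains at least $n-16$ mutually orthogonal roots.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lower}, $e(L)\geq\kappa(L)/4>n/24=\delta(L)/3$. With Theorem \ref{th:vanishing} this proves (1). Assertion (3) and the ``only if'' part of (2) follow from Lemmas \ref{lem:signed-roots} and \ref{lem:orthogonal}.

Conversely, let $r_1,\dots,r_n$ be mutually orthogonal roots, and put $w=\frac12\sum_jr_j$. Each $x\in L$ can be written as $x=\frac12\sum_jc_jr_j$ with $c_j=x\cdot r_j\in\ZZ$. Since $x^2=\frac12\sum_jc_j^2$ is an integer, so is $w\cdot x=\frac12\sum_jc_j$. As $L$ is unimodular, $w\in L$. Furthermore,
$$
(w+2x)^2=2\sum_j\Big(c_j+\frac12\Big)^2\geq\frac n2=w^2 .
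$$
So $w$ is extremal, and $\kappa(L)=n/2=4\delta(L)$.
\end{proof}

\begin{remark}
The classes of the Leech lattice $\Lambda$ modulo $2\Lambda$ have minimal norms $0$, $4$, $6$ and $8$ (see \cite[Chapter 12]{CS99}). A vector of an orthogonal sum is extremal exactly when all its components are. Hence $\kappa(\Lambda^r)=8r$ by Lemma \ref{lem:kappa}. This gives $e(\Lambda^r)=2r$ and $\delta(\Lambda^r)=3r$, as stated in the introduction.
\end{remark}

\end{document}
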